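\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Abar}{\overline{\mathbb{A}}{}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\myR}{\mathbf{R}}
\newcommand{\DB}[1]{\underline{\Omega}{}^0_{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{A short proof that $F$-injective singularities are Du Bois}
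\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schwede's theorem that singularities of dense $F$-injective type are Du Bois. The proof studies one restriction map between finite-dimensional cohomology groups, which is zero over $\bC$ and surjective on an $F$-injective reduction. It uses neither dualizing complexes nor the injectivity theorem for the Du Bois complex.
\end{abstract}

\maketitle

\section{Introduction and background}

This paper gives a new proof of the following theorem of Schwede \cite[Theorem 6.1]{Sch09}.

\medskip
\noindent\textsc{Theorem \ref{Main}.}
{\it Every reduced scheme of finite type over a field of characteristic zero that has dense $F$-injective type has Du Bois singularities.}
\medskip

\noindent
The hypothesis says that Frobenius is injective on the local cohomology of a Zariski dense set of reductions of the scheme $X$ to positive characteristic. The conclusion says that $\cO_X$ agrees with the complex $\DB{X}$ that replaces it in Hodge theory. Precise versions are Definitions \ref{DefFInj}, \ref{DefDB} and \ref{DefType}. The scheme need not be normal, Cohen-Macaulay or equidimensional, and its singularities need not be isolated.

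Let us recall how the theorem has been proved before. Schwede's argument rests on the surjectivity of
\begin{equation}\label{LocalSurj}
H^i_x(\cO_{X,x}) \longrightarrow \mathbb{H}^i_x(\DB{X,x})
\end{equation}
at a generic point $x$ of the non-Du Bois locus. Kov\'acs had proved this for closed $x$ \cite[Lemma 2.2]{Kov99}, building on \cite[Chapter 12]{Kol95}. Schwede extends it to non-closed points by dualizing and inducting on hyperplane sections \cite[Proposition 5.11]{Sch09}. Local cohomology modules are not finitely generated, so he uses duality again to carry the surjectivity to characteristic $p$ \cite[Proposition 7.4]{Sch09}. Degree zero is treated separately, through seminormality.

Kov\'acs and Schwede later gave a short proof for normal Cohen-Macaulay $X$ \cite{KS11}. They also proved, using cyclic covers and Grothendieck duality, that \eqref{LocalSurj} is surjective at every point \cite[Theorem 3.3 and Corollary 3.4]{KS16}. This is known, after its dual form, as the injectivity theorem; proofs through mixed Hodge modules appear in \cite{MP22} and \cite{CDO26}. It yields the shortest previous route to Theorem \ref{Main} that we know. One factors a power of Frobenius through the Du Bois complex, so that \eqref{LocalSurj} is injective modulo $p$. One then transfers this injectivity to characteristic zero by duality and applies the injectivity theorem. Compare \cite[Theorem C]{BST17} and \cite[Section 1.1]{KW24}.

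The proof below does not go through \eqref{LocalSurj}, and so has neither to establish it nor to move it between characteristics. Let $W \to \bA^n$ be a log resolution of $X \subset \bA^n$, extended to a resolution $Y$ of a compactification, and let $E$ be the reduced preimage of the closure of $X$. It suffices to show that $H^i(W,\cO(-E))=0$ for $i>0$. After some of the coordinates are moved into the ground field, these groups become finite-dimensional. We then consider the restriction map
\[
\rho^i : H^i(Y,\cO(-E)) \longrightarrow H^i(W,\cO(-E)), \qquad i>0.
\]
Over $\bC$ it is zero, by the Hodge theory of the smooth pair $(Y,E)$. On an $F$-injective reduction it is surjective, by the Mayer-Vietoris sequence. Both maps are specializations of one matrix, so the target is zero.

Apart from general facts about schemes and coherent cohomology, the inputs are resolution of singularities, the formal properties of $\DB{X}$, and Deligne's degeneration theorem for a normal crossings pair. All three also underlie the earlier proofs. We use no dualizing complexes, local or Grothendieck duality, cyclic covers, hyperplane sections or seminormality.

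Several ideas are borrowed. The use of an embedded resolution, the nilpotence of Frobenius obtained from Serre vanishing, and the plan of setting this nilpotence against $F$-injectivity are Schwede's \cite[Section 7]{Sch09}. Compactifying in order to apply a global Hodge-theoretic surjection at an isolated bad point is the method of Koll\'ar and Kov\'acs cited above. Factoring that surjection through a coherent sheaf is familiar from proofs of vanishing theorems \cite{Kol95, Fuj11}. What appears to be new is the choice of $\rho^i$, on the generic fiber of a coordinate projection, as the object to reduce modulo $p$, together with its surjectivity there (Proposition \ref{Onto}).

\section{Preliminaries}

Rings are commutative and noetherian, and schemes are separated. For a ring $B$ we write $\Abar^r_B=(\bP^1_B)^r$, which contains $\bA^r_B$ as an open subscheme. We use this compactification because every coordinate projection extends to it.

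The next definition lists the properties of a log resolution that we will follow from one characteristic to another.

\begin{definition}\label{DefDatum}
Let $I$ be an ideal of $S=B[y_1,\dots,y_r]$. Consider a projective morphism $\pi : Y\to \Abar^r_B$, and put $W=\pi^{-1}(\bA^r_B)$. Let $E$ be an effective Cartier divisor on $Y$, with ideal sheaf $L=\cO_Y(-E)$, and let $D$ be an effective Cartier divisor on $W$. We call $(\pi,E,D)$ a \emph{resolution datum} for $I$ if the following hold.
\begin{itemize}
\item[(a)] Pullback of functions maps $I$ isomorphically onto $H^0(W,L)$.
\item[(b)] We have $E|_W\le D\le NE|_W$ for some $N$, and $H^i(W,\cO_W(-D))=0$ for all $i>0$.
\item[(c)] $Y$ is smooth over $B$ and $E$ is a reduced simple normal crossings divisor over $B$. There is a closed subscheme $Z\subset\Abar^r_B$ with $Z\cap\bA^r_B=\Spec S/I$, such that $\Supp E=\pi^{-1}(Z)$ as sets and $\pi$ is an isomorphism over the complement of $Z$.
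\end{itemize}
For such a datum, $\rho^i : H^i(Y,L)\to H^i(W,L)$ denotes the restriction map.
\end{definition}

Since $\pi$ is projective, $H^i(W,L)=\Gamma(\bA^r_B,R^i\pi_*L)$ is a finitely generated $S$-module. It is zero for large $i$.

\begin{lemma}\label{Exists}
If $k$ is a field of characteristic zero, then every nonzero radical ideal $I$ of $k[y_1,\dots,y_r]$ has a resolution datum.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of $V(I)$ in $\Abar^r_k$. By \cite{Hir64} there is a composition $\pi : Y\to\Abar^r_k$ of blow-ups, with smooth centers lying over $Z$, such that the ideal of $Z$ generates the ideal of a divisor $G_1$ whose support $E$ has simple normal crossings. This gives (c).

Every regular function on $W$ is the pullback of a unique polynomial, because $\bA^r_k$ is normal. It vanishes on the reduced divisor $E\cap W$ exactly when the polynomial vanishes on $\pi(E\cap W)=V(I)$. As $I$ is radical, this gives (a).

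Since $\pi$ is a composition of blow-ups over $Z$, there is an effective divisor $G_2$ supported in $E$ with $-G_2$ relatively ample. The divisor $-G_1$ is relatively globally generated, so $-(G_1+G_2)$ is relatively ample, and its support is all of $E$. By Serre vanishing, (b) holds for $D=m(G_1+G_2)|_W$ with $m\gg0$.
\end{proof}

\section{$F$-injective singularities}

On a scheme of characteristic $p>0$, the map $a\mapsto a^p$ is an endomorphism of every ideal sheaf, viewed as a sheaf of abelian groups. It therefore acts on cohomology, with or without supports. We call all these actions Frobenius and denote them by $F$. They commute with pullbacks, restrictions and connecting maps.

\begin{definition}\label{DefFInj}
A ring $R$ of characteristic $p$ is \emph{$F$-injective} if $F$ is injective on $H^j_{PR_P}(R_P)$ for every prime $P$ and every $j$.
\end{definition}

\begin{remark}\label{Localize}
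The notion is due to Fedder \cite{Fed83}. We impose the condition at all primes, as in \cite[Definition 4.4]{Sch09}, so a localization of an $F$-injective ring is $F$-injective by definition.
\end{remark}

\begin{lemma}\label{Ideal}
Let $\kappa$ be a field of characteristic $p$, let $S=\kappa[y_1,\dots,y_r]$, and suppose that $S/I$ is $F$-injective. Then $F$ is injective on $H^j_\fm(I)$ for every maximal ideal $\fm\subset S$ and every $j$.
\end{lemma}

\begin{proof}
For $j>r$ the module is zero. For $j\le r$ we have $H^{j-1}_\fm(S)=0$, so the sequence
\[
0\to H^{j-1}_\fm(S/I)\to H^j_\fm(I)\to H^j_\fm(S)
\]
is exact. Frobenius is injective on the left term by hypothesis. It is injective on the right term because $S\to F_*S$ splits: $S$ is free over its subring of $p$th powers, with a basis containing $1$. Hence it is injective on the middle term.
\end{proof}

The following proposition is the only use of Frobenius in the proof of the theorem. The field $\kappa$ need not be perfect.

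\begin{proposition}\label{Onto}
In the situation of Lemma \ref{Ideal}, suppose that $I$ has a resolution datum for which $\dim_\kappa H^i(W,L)<\infty$ for all $i>0$. Then $\rho^i$ is surjective for all $i>0$.
\end{proposition}

\begin{proof}
The modules $H^j(W,L)$ with $j>0$ are supported on a finite set $\Sigma$ of closed points of $\bA^r_\kappa$. Put $V=\bA^r_\kappa\setminus\Sigma$ and $W^\circ=\pi^{-1}(V)$, and fix $i>0$.

Over $V$ the higher direct images of $L$ vanish, and $\pi_*L=\widetilde I$ by (a). Since $\bA^r_\kappa$ is affine and $i>0$, we obtain isomorphisms compatible with Frobenius
\[
H^i(W^\circ,L)\cong H^i(V,\widetilde I)\cong H^{i+1}_\Sigma(\bA^r_\kappa,\widetilde I)=\bigoplus_{\fm\in\Sigma}H^{i+1}_\fm(I).
\]
By Lemma \ref{Ideal}, $F$ is injective on $H^i(W^\circ,L)$.

On the other hand, if $p^e\ge N$, then on $W$ the map $F^e : L\to L$ factors as
\[
L\longrightarrow\cO_W(-p^eE)\subset\cO_W(-D)\subset L.
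\]
By (b), $F^e$ is zero on $H^i(W,L)$. The restriction $H^i(W,L)\to H^i(W^\circ,L)$ commutes with $F^e$, so this restriction is zero.

Finally, $Y$ is covered by the open sets $W$ and $Y^\circ=Y\setminus\pi^{-1}(\Sigma)$, whose intersection is $W^\circ$. In the Mayer-Vietoris sequence
\[
H^i(Y,L)\to H^i(W,L)\oplus H^i(Y^\circ,L)\to H^i(W^\circ,L),
\]
every pair $(\alpha,0)$ maps to zero. So every $\alpha\in H^i(W,L)$ comes from $H^i(Y,L)$.
\end{proof}

\section{Du Bois singularities}

Let $X$ be a reduced scheme of finite type over a field of characteristic zero. The zeroth graded piece of its Deligne-Du Bois complex is an object $\DB{X}$ of $D^b_{\mathrm{coh}}(X)$. It comes with a map $\cO_X\to\DB{X}$, and both are functorial in $X$ \cite{DB81, GNPP88}.

\begin{definition}\label{DefDB}
The scheme $X$ has \emph{Du Bois singularities} when $\cO_X\to\DB{X}$ is an isomorphism in $D^b_{\mathrm{coh}}(X)$.
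\end{definition}

We need two basic facts from \cite[Section 4]{DB81}. First, smooth schemes, and reduced simple normal crossings divisors in them, have Du Bois singularities. Second, if $\pi : W\to T$ is proper and an isomorphism over the complement of a reduced closed subscheme $X\subset T$, and $E$ is the reduced preimage of $X$, then the pullback maps form an exact triangle
\begin{equation}\label{Triangle}
\DB{T}\to\myR\pi_*\DB{W}\oplus\DB{X}\to\myR\pi_*\DB{E}\xrightarrow{+1}.
\end{equation}
These facts give the following known criterion \cite{Esn90, Sch07}, whose proof we include.

\begin{lemma}\label{Criterion}
Let $k$ be a field of characteristic zero, and let $I\subset k[y_1,\dots,y_r]$ be a nonzero radical ideal with a resolution datum. If $H^i(W,L)=0$ for all $i>0$, then $X=V(I)$ has Du Bois singularities.
\end{lemma}

\begin{proof}
We restrict everything to $T=\bA^r_k$. The map $\cO_T\to\myR\pi_*\cO_W$ is an isomorphism, since $W\to T$ is a projective birational morphism of smooth varieties \cite{Hir64}. So \eqref{Triangle} shows that $\DB{X}\to\myR\pi_*\DB{E}\cong\myR\pi_*\cO_E$ is an isomorphism. It remains to see that $\cO_X\to\myR\pi_*\cO_E$ is one. In the morphism of exact triangles
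\[
\xymatrix{
\widetilde I\ar[r]\ar[d] & \cO_T\ar[r]\ar[d] & \cO_X\ar[r]^-{+1}\ar[d] & \\
\myR\pi_*L\ar[r] & \myR\pi_*\cO_W\ar[r] & \myR\pi_*\cO_E\ar[r]^-{+1} &
}
\]
the first vertical map is an isomorphism by (a) and the hypothesis. So is the second, and therefore so is the third.
\end{proof}

Our input from Hodge theory concerns smooth varieties only.

\begin{theorem}[Deligne]\label{Deligne}
Let $Y$ be a smooth projective complex scheme, $E$ a reduced simple normal crossings divisor, and $j : U=Y\setminus E\to Y$ the inclusion. Then the inclusion of analytic sheaves $j_!\bC_U\subset\cO_Y(-E)$ induces a surjection
\[
H^i_c(U,\bC)\longrightarrow H^i(Y,\cO_Y(-E))
\]
for every $i$.
\end{theorem}

This map is an edge map of the spectral sequence $H^b(Y,\Omega^a_Y(\log E)(-E))\Rightarrow H^{a+b}_c(U,\bC)$, which degenerates at $E_1$. The degeneration is the compactly supported form of \cite[Corollaire 3.2.13]{Del71}; see \cite[5.2]{Fuj11}.

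\begin{proposition}\label{Zero}
For every resolution datum over $\bC$, the map $\rho^i$ is zero for all $i>0$.
\end{proposition}

\begin{proof}
Let $\cJ$ be the ideal sheaf of the subscheme $Z$ in (c). Since $E$ is reduced and maps into $Z$, pullback sends $\cJ$ into $L$. Both $Y$ and $\Abar^r_\bC$ are compact and contain $U=Y\setminus E\cong\Abar^r_\bC\setminus Z$ as an open set. On $\Abar^r_\bC$, the extension by zero of $\bC_U$ is a subsheaf of $\cJ^{\mathrm{an}}$. Using GAGA, the surjection of Theorem \ref{Deligne} therefore factors as
\[
H^i_c(U,\bC)\longrightarrow H^i(\Abar^r_\bC,\cJ)\xrightarrow{\ \pi^*\ }H^i(Y,L).
\]
Thus $\pi^*$ is surjective. But $\rho^i\circ\pi^*$ factors through $H^i(\bA^r_\bC,\cJ)$, which is zero for $i>0$.
\end{proof}

\section{The main theorem and reduction to characteristic $p$}

\begin{theorem}\label{Main}
Every reduced scheme of finite type over a field of characteristic zero that has dense $F$-injective type has Du Bois singularities.
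\end{theorem}

The hypothesis has the following meaning.

\begin{definition}\label{DefType}
A finitely generated algebra $R$ over a field $k$ of characteristic zero has \emph{dense $F$-injective type} if there are a finitely generated $\bZ$-algebra $A\subset k$ and a finitely generated $A$-algebra $R_A$ with $R_A\otimes_Ak\cong R$, such that $R_s=R_A\otimes_Ak(s)$ is $F$-injective for a Zariski dense set of closed points $s\in\Spec A$. A scheme has dense $F$-injective type if it has an open cover by spectra of such algebras.
\end{definition}

A scheme with a single global model of this kind satisfies the definition, as one sees by covering the model by affine open sets.

The proof of the theorem, given in the next section, has three steps.
\begin{itemize}
\item[(i)] If the groups $H^i(W,L)$ with $i>0$ are not all zero, we enlarge the ground field so that they become finite-dimensional and are still not all zero.
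\item[(ii)] We spread out over a finitely generated $\bZ$-algebra $B$. Proposition \ref{Zero} shows that $\rho^i=0$ over $B$.
\item[(iii)] We specialize to characteristic $p$, where this contradicts Proposition \ref{Onto}.
\end{itemize}

For the reduction we need only generic base change for the cohomology of line bundles. This is standard; compare \cite[Lemma 4.1]{Har98}. Subscripts will indicate the base ring.

\begin{lemma}\label{Spread}
Let $B$ be a domain with fraction field $K$, let $I$ be an ideal of $S=B[y_1,\dots,y_r]$, and fix a resolution datum for $IK[y_1,\dots,y_r]$. After inverting one nonzero element of $B$, the datum extends to a resolution datum for $I$ with the following properties.
\begin{itemize}
\item[(1)] The $B$-modules $H^i(Y_B,L_B)$ and $H^i(W_B,L_B)$ are free for all $i$.
\item[(2)] For every homomorphism from $B$ to a field $\kappa$, base change gives a resolution datum for $I\kappa[y_1,\dots,y_r]$. The modules in (1) commute with this base change, so that $\rho^i_\kappa=\rho^i_B\otimes_B\kappa$.
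\end{itemize}
\end{lemma}

\begin{proof}
We invert finitely many nonzero elements of $B$ as we go. By \cite[8.8.2, 8.10.5, 17.7.8]{EGA}, we may extend $\pi$, $E$, $D$ and $Z$ over $B$ so that (c) and the inequalities in (b) hold. By generic freeness \cite[6.9.2]{EGA}, we may assume that $E_B$ and $D_B$ are flat over $B$ and that
\[
S/I,\qquad H^i(Y_B,L_B),\qquad H^i(W_B,L_B),\qquad H^i(W_B,\cO(-D_B))
\]
are free over $B$. Indeed, each is finitely generated over $B$ or $S$, and only finitely many are nonzero. For $i>0$ the last module vanishes over $K$, so it is zero. This gives (b).

The pullback of an element of $I$ vanishes on $E_K\cap W_K$, and hence on $E_B\cap W_B$ by flatness. The kernel and cokernel of the resulting map $I\to H^0(W_B,L_B)$ are finitely generated $S$-modules that vanish over $K$. Inverting one more element kills them, which gives (a).

Each cohomology module above is computed by a bounded \v{C}ech complex of flat $B$-modules, all of whose cohomology modules are flat. By descending induction on the degree, the cycles and boundaries of such a complex are flat, so its cohomology commutes with every base change. Also, $E_B$ and $D_B$ remain Cartier divisors after base change because they are flat, and $I\otimes_B\kappa=I\kappa[y_1,\dots,y_r]$ because $S/I$ is flat. Hence (a) and (b) hold over $\kappa$. Condition (c) is stable under base change, so (2) follows.
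\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
The conclusion is local, so we may assume that the scheme is $X=\Spec R$, with $k$, $A$ and $R_A$ as in Definition \ref{DefType}. Write $R_A=A[x_1,\dots,x_n]/I$. Adding a variable that maps to zero, we may assume that $I\neq0$. Put $k_0=\Frac A$. The ring $R_A\otimes_Ak_0$ is a subring of $R$, so it is reduced. By Lemma \ref{Exists}, the ideal $Ik_0[x_1,\dots,x_n]$ has a resolution datum. Consider the finitely generated $k_0[x_1,\dots,x_n]$-module
\[
M=\bigoplus_{i>0}H^i(W,L).
\]
If $M=0$, we extend scalars from $k_0$ to $k$ and conclude by Lemma \ref{Criterion}. So suppose that $M\neq0$.

\medskip
\noindent{\bf Step 1.} \emph{We make $M$ finite-dimensional.}

Among the sets of variables, choose a maximal one, say $\{x_1,\dots,x_d\}$ with $d\ge0$, for which
\[
M_K=M\otimes_{k_0[x_1,\dots,x_d]}K\neq0,\qquad\text{where } K=k_0(x_1,\dots,x_d).
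\]
The module $M_K$ is finitely generated over $K[x_{d+1},\dots,x_n]$. For each $j>d$, maximality gives $M_K\otimes_{K[x_j]}K(x_j)=0$, so a nonzero polynomial in $K[x_j]$ annihilates $M_K$. Therefore
\[
0<\dim_KM_K<\infty.
\]

Now restrict the resolution datum to the generic fiber $\Abar^{n-d}_K$ of the projection $\Abar^n_{k_0}\to\Abar^d_{k_0}$ onto the first $d$ factors. By flat base change along $k_0[x_1,\dots,x_d]\to K$, conditions (a) and (b) persist and $\bigoplus_{i>0}H^i(W_K,L_K)=M_K$. Condition (c) persists too. Indeed, the local rings of $Y_K$ and of the strata of $E_K$ are local rings of $Y$ and of the strata of $E$. These schemes are thus regular, and so smooth over the characteristic zero field $K$. We have obtained a resolution datum for $IK[x_{d+1},\dots,x_n]$.

\medskip
\noindent{\bf Step 2.} \emph{We spread out and specialize to $\bC$.}

Apply Lemma \ref{Spread} to the domain $A[x_1,\dots,x_d]$, whose fraction field is $K$, and to the ideal $I$. We get a resolution datum over
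\[
B=A[x_1,\dots,x_d][1/f]
\]
for some nonzero polynomial $f$, such that $\bigoplus_{i>0}H^i(W_B,L_B)$ is free of rank $\dim_KM_K$.

The field $K$ is finitely generated over $\bQ$, so there is an embedding $B\subset\bC$. By Proposition \ref{Zero}, $\rho^i_B\otimes_B\bC=0$ for $i>0$. Since the target of $\rho^i_B$ is free, it follows that $\rho^i_B=0$ for $i>0$.

\medskip
\noindent{\bf Step 3.} \emph{We specialize to characteristic $p$.}

By density, there is a closed point $s\in\Spec A$ such that $R_s$ is $F$-injective and some coefficient of $f$ is nonzero in the finite field $k(s)$. The image of $f$ in $\kappa=k(s)(x_1,\dots,x_d)$ is then nonzero, so we have a homomorphism $B\to\kappa$. The ring
\[
\kappa[x_{d+1},\dots,x_n]\big/I\kappa[x_{d+1},\dots,x_n]=R_s\otimes_{k(s)[x_1,\dots,x_d]}\kappa
\]
is a localization of $R_s$, so it is $F$-injective by Remark \ref{Localize}. Moreover,
\[
\dim_\kappa\bigoplus_{i>0}H^i(W_\kappa,L_\kappa)=\dim_KM_K<\infty.
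\]
By Proposition \ref{Onto}, $\rho^i_\kappa$ is surjective for every $i>0$. By Step 2, $\rho^i_\kappa=\rho^i_B\otimes_B\kappa=0$. Hence $H^i(W_\kappa,L_\kappa)=0$ for all $i>0$, and so $M_K=0$. This contradicts Step 1.
\end{proof}

\section{Further questions}

The argument says nothing about the converse of Theorem \ref{Main}, which is equivalent to the weak ordinarity conjecture \cite[Theorem B]{BST17}. It may be better suited to higher versions of the theorem. Kawakami and Witaszek \cite{KW24} prove that isolated singularities with $m$-$F$-injective reductions are $m$-Du Bois, using inverse Cartier operators in place of Frobenius.

\begin{question}
Can their theorem be proved by studying the restriction maps
\[
H^i\big(Y,\Omega^a_Y(\log E)(-E)\big)\longrightarrow H^i\big(W,\Omega^a_Y(\log E)(-E)\big),\qquad a\le m\,?
\]
If so, does Step 1 adapt to non-isolated singularities, given that passing to the generic fiber replaces absolute differential forms by relative ones?
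\end{question}

\end{document}
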